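\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Strategy-proofness and Popularity]{Strategy-proofness and Popularity:\\ Exact Conditions and Optimal Approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agents with voting weights share a set of indivisible objects. A matching is popular if no other matching wins a weighted vote against it. For every weight profile and every majority threshold, we determine whether a strategy-proof mechanism can select a popular matching whenever there is one. The answer is the same for deterministic mechanisms, random mechanisms, and Nash implementation by arbitrary game forms. When it is positive, a serial dictatorship suffices. For simple majority, this corrects the characterization of Afacan and B\'o. We also characterize the weights for which a strategy-proof mechanism can always select a popular lottery. With $n\ge3$ equal weights none can, and the smallest attainable unpopularity factor is $(1+o(1))\ln n$. Random serial dictatorship attains it.
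\end{abstract}

\maketitle

\section{Introduction}

Suppose that a department distributes offices among its members, who can overturn the result by a vote. Each member cares only about her own office, and some votes may count for more than others. An allocation that survives every such vote is called \emph{popular}. Popular allocations need not exist, but one may ask for a mechanism that finds one whenever possible and gives nobody a reason to lie.

\citet{AB} raised this question. Their main theorem states that such a mechanism exists if and only if the weights are \emph{distinct} or \emph{essentially distinct}. The latter means that only the two lightest agents are tied, and that the next agent weighs at least as much as those two together.\footnote{We refer throughout to the arXiv version of their paper. We have not compared its statements with those of the journal version.} This condition is necessary, but it is not sufficient: no such mechanism exists for the essentially distinct weights $(5,4,2,2)$ (Example \ref{ex}).

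We find the exact condition, and we do so for every voting rule under which a challenge succeeds when its supporters outweigh its opponents by more than a given factor $\alpha$. Simple majority is $\alpha=1$, and a two-thirds majority is $\alpha=2$. When the condition holds, a serial dictatorship (SD) is popular and strategy-proof. When it fails, neither randomization nor Nash implementation by an arbitrary game form helps (Theorem \ref{thm:main}). For simple majority, the condition involves all coalitions of the heavier agents (Corollary \ref{cor:simple}), and checking it is coNP-complete (Proposition \ref{prop:conp}). For equal weights, the impossibility extends to every qualified majority under which popular matchings can fail to exist (Corollary \ref{cor:equal}).

We then let the agents vote before a lottery is drawn. Popular lotteries always exist, and we characterize the weights for which they can be selected in a strategy-proof way (Theorem \ref{thm:lottery}). For other weights we ask how close one can get. With equal weights, no challenge to random serial dictatorship has more than $1+\frac12+\dots+\frac1{n-1}$ times as many expected supporters as opponents. No strategy-proof mechanism improves on this by more than $O(\ln\ln n)$. For arbitrary weights, the best factor is logarithmic in the largest number of agents of comparable weight (Theorem \ref{thm:approx}).

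\subsection{Related literature}

Popular matchings go back to \citet{G}, and \citet{AIKM} characterized them in the one-sided model. Weighted votes were introduced by \citet{Me}, and extended to capacities by \citet{SM} and to matroid constraints by \citet{IKMT}. The threshold $\alpha$ is a bound on the \emph{unpopularity factor} of \citet{Mc}, whose weighted form appears in \citet{RI}. Lemma \ref{lem:paths}(i) is a version of the path criteria of McCutchen and Mestre. \citet{BCDLS} study other majoritarian assignment rules. The focus of these papers is on structure and computation.

On incentives, \citet{Na} studies manipulations of popular matchings, and the closest work is \citet{AB}. Their necessary condition, their result for distinct weights, and their observation that every popular matching is an SD outcome are unaffected by our example. Our positive result builds on that observation. Their equilibrium result concerns direct mechanisms. We treat all game forms, using the monotonicity argument of \citet{Ma}.

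\citet{KMN} introduced popular lotteries. For equal weights, \citet{ABS} showed that they are incompatible with strategy-proofness, and the three-agent case in the proof of Theorem \ref{thm:lottery} is essentially their result. \citet{BHS} extended the incompatibility to weak strategy-proofness. We know of no earlier bound on how closely strategy-proof lotteries can approximate popularity. Our upper bound tracks the agents whose object in a benchmark matching has already been taken. \citet{BCK} use this idea to bound the ordinal welfare of random serial dictatorship.

\section{Model}

There is a set $N=\{1,\dots,n\}$ of agents, with $n\ge3$, and a finite set $O$ of at least $n$ objects. Each agent $i$ has a strict preference $P_i$ over $O\cup\{\emptyset\}$, where $\emptyset$ means being unmatched. Its weak version is $R_i$. An object is \textbf{acceptable} to $i$ if she prefers it to $\emptyset$. We describe a preference by its \textbf{list} of acceptable objects, best first. A \textbf{problem} is a pair $(P,q)$, where $P=(P_i)_{i\in N}$ and $q$ gives each object a positive integer capacity. All our negative results use unit capacities, and in them any agent who is not mentioned has an empty list.

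A \textbf{matching} $\mu$ gives each agent $i$ an assignment $\mu_i\in O\cup\{\emptyset\}$, respecting capacities. It is \textbf{individually rational} if nobody receives an unacceptable object. It is \textbf{non-wasteful} if nobody prefers an object with spare capacity to her assignment. It is \textbf{Pareto efficient} if no matching makes someone better off and nobody worse off. Pareto efficiency implies the other two properties.

A \textbf{mechanism} selects a matching at each problem, and a \textbf{random mechanism} selects a lottery over matchings. Either is \textbf{strategy-proof} if no agent can, by misreporting, raise the probability that her assignment lies in an upper contour set of her true preference. In particular, if a set is an upper contour set of two different reports, then both reports give her the same probability of an assignment in it.

A \textbf{serial dictatorship} serves the agents in a fixed order, giving each her best remaining option. It is strategy-proof and Pareto efficient. \textbf{Random serial dictatorship} (RSD) draws the order uniformly. Like every fixed lottery over SDs, it is strategy-proof.

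\section{Weights and Popularity}

Fix weights $w_1\ge\dots\ge w_n>0$ and a threshold $\alpha>0$, and write $w(S)=\sum_{i\in S}w_i$. For matchings $\nu$ and $\mu$, let $G(\nu,\mu)=\{i:\nu_i\mathrel{P_i}\mu_i\}$. When $\nu$ challenges $\mu$, we call the members of $G(\nu,\mu)$ \textbf{gainers} and those of $G(\mu,\nu)$ \textbf{losers}.

\begin{defn}
A matching $\mu$ is \textbf{$(w,\alpha)$-popular} if $w(G(\nu,\mu))\le\alpha\,w(G(\mu,\nu))$ for every matching $\nu$. A mechanism, possibly random, is $(w,\alpha)$-popular if it selects a $(w,\alpha)$-popular matching with probability one at every problem that has one. When $\alpha=1$, we say \textbf{$w$-popular}.
\end{defn}

\begin{defn}
A coalition $S\subseteq N$ is \textbf{$\alpha$-ordered} if $w(\{j\in S:j>i\})\le\alpha w_i$ for every $i\in S$.
\end{defn}

Subsets of an $\alpha$-ordered coalition are $\alpha$-ordered. When $N$ is $1$-ordered, \citet{AB} call the weights \textbf{cumulatively ordered}.

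Agent $i$ \textbf{envies} $j$ at a matching if $j$ holds an object that $i$ prefers to her own assignment. An \textbf{envy path} is a sequence $(j_0,\dots,j_r)$ of distinct agents in which each $j_t$ with $t\ge1$ envies $j_{t-1}$. The following lemma is our basic tool. Proofs not given in the text are in the Appendix.

\begin{lem}\label{lem:paths}
\leavevmode
\begin{itemize}
\item[(i)] A matching is $(w,\alpha)$-popular if and only if it is Pareto efficient and every envy path $(j_0,\dots,j_r)$ satisfies
\begin{equation}\label{eq:path}
w_{j_1}+\dots+w_{j_r}\le\alpha w_{j_0}.
\end{equation}
\item[(ii)] At a $(w,\alpha)$-popular matching, the agents on any envy path form an $\alpha$-ordered coalition.
\end{itemize}
\end{lem}

In an SD, agents envy only those served earlier. So if $N$ is $\alpha$-ordered, the SD with order $1,\dots,n$ always yields a $(w,\alpha)$-popular matching. On the other hand, if all agents have the same list of $n-1$ objects with unit capacities, every efficient matching places all of $N$ on one envy path. This gives the next fact, which for $\alpha=1$ is Proposition 1 of \citet{AB}.

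\begin{fact}\label{fact}
Every problem has a $(w,\alpha)$-popular matching if and only if $N$ is $\alpha$-ordered.
\end{fact}

A tie between two light agents can create an incentive problem even when each other agent weighs at least as much as both together.

\begin{example}\label{ex}
Let $w=(5,4,2,2)$ and $\alpha=1$, with unit capacities and the lists
\[
P_1:\ b,\qquad P_2:\ b,c,\qquad P_3:\ a,\qquad P_4:\ a.
\]
Under any mechanism, some $j\in\{3,4\}$ does not receive $a$. Let her report the list $a,c$. By Lemma \ref{lem:paths}, giving $b$ to $1$, $c$ to $2$, and $a$ to $j$ is then $w$-popular. Moreover, every $w$-popular matching gives $b$ to $1$ and $c$ to $2$, because nobody may envy a lighter agent. If it did not give $a$ to $j$, then $(1,2,j)$ would be an envy path with $4+2>5$. So every $w$-popular mechanism gives $a$ to $j$ after her misreport, and none is strategy-proof.
\end{example}

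These weights are essentially distinct, so the example contradicts Theorem 1(i)--(ii) of \citet{AB}. Every $w$-popular matching is indeed the outcome of some SD that follows the weights, but the right order for the tied agents depends on their reports.

\section{Implementation}

Let $k$ be the smallest index with $w_{k-1}\le\alpha w_k$, and let $k=n+1$ if there is none. Thus $k-1$ and $k$ are the first two consecutive agents neither of whom can outvote the other.

\begin{defn}
The profile $w$ is \textbf{$\alpha$-admissible} if $T\cup\{k,\dots,n\}$ is $\alpha$-ordered for every $\alpha$-ordered $T\subseteq\{1,\dots,k-1\}$.
\end{defn}

This holds trivially when $k=n+1$, and hence whenever $\alpha<1$.

An SD is \textbf{consistent with $w$} if it serves heavier agents first. A \textbf{game form} specifies, for each $q$, arbitrary strategy sets and a function from strategy profiles to matchings. It \textbf{implements $(w,\alpha)$-popularity} if it has a pure Nash equilibrium at every problem, and all its pure equilibrium outcomes are $(w,\alpha)$-popular whenever a $(w,\alpha)$-popular matching exists.

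\begin{thm}\label{thm:main}
For every weight profile $w$ and every $\alpha>0$, the following are equivalent.
\begin{itemize}
\item[(i)] The profile $w$ is $\alpha$-admissible.
\item[(ii)] Every SD consistent with $w$ is $(w,\alpha)$-popular.
\item[(iii)] Some mechanism is strategy-proof and $(w,\alpha)$-popular.
\item[(iv)] Some random mechanism is strategy-proof and $(w,\alpha)$-popular.
\item[(v)] Some game form implements $(w,\alpha)$-popularity.
\end{itemize}
\end{thm}

The negative part rests on a counting argument. For any inadmissible profile, we construct a group of agents who compete for too few objects, although each of them can secure one by changing her report.

For simple majority, we obtain the correct form of Theorems 1(i) and 3 of \citet{AB}.

\begin{cor}\label{cor:simple}
A strategy-proof and $w$-popular mechanism exists if and only if either
\begin{itemize}
\item[(a)] the weights are distinct, or
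\item[(b)] $w_1>\dots>w_{n-1}=w_n$, and $T\cup\{n-1,n\}$ is $1$-ordered for every $1$-ordered $T\subseteq\{1,\dots,n-2\}$.
\end{itemize}
\end{cor}

Essential distinctness is condition (b) for the single coalition $T=\{n-2\}$. The two conditions agree when $n=3$. In general, no test that runs in polynomial time can replace (b) unless $\mathrm P=\mathrm{NP}$.

\begin{prop}\label{prop:conp}
Deciding whether a profile of integer weights, written in binary, admits a strategy-proof and $w$-popular mechanism is coNP-complete.
\end{prop}

In two leading cases, implementation is possible only if popular matchings always exist.

\begin{cor}\label{cor:equal}
Suppose that $\alpha\ge1$ and the weights are equal, or that $\alpha\ge(1+\sqrt5)/2$ and the weights are arbitrary. Then a strategy-proof and $(w,\alpha)$-popular mechanism exists if and only if every problem has a $(w,\alpha)$-popular matching. For equal weights, this means $\alpha\ge n-1$.
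\end{cor}

\section{Popular Lotteries}

So far, each realized matching had to survive the vote. We now compare expected votes.

\begin{defn}
A lottery $\pi$ is \textbf{$(w,\beta)$-popular ex ante} if, for every matching $\nu$,
\[
\E_{\mu\sim\pi}\,w(G(\nu,\mu))\le\beta\;\E_{\mu\sim\pi}\,w(G(\mu,\nu)).
\]
A random mechanism has \textbf{factor $\beta$} if it selects such a lottery at every problem.
\end{defn}

For $\beta=1$, these lotteries are the optimal strategies of a finite symmetric zero-sum game, so they exist at every problem, as in \citet{KMN}. Let $\hat w$ be obtained from $w$ by halving $w_n$ if $w_{n-1}=w_n$, and let $\hat w=w$ otherwise.

\begin{thm}\label{thm:lottery}
A strategy-proof random mechanism with factor $1$ exists if and only if $\hat w$ is cumulatively ordered. In that case, one can use the SD that follows the weights, with a fair coin ordering agents $n-1$ and $n$ if they are tied.
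\end{thm}

For instance, the weights $(3,2,2)$ admit such a mechanism, although they fail the conditions of Corollary \ref{cor:simple}. For $(4,3,2)$ the reverse is true.

Let $\beta^*(w)$ be the infimum of the factors of strategy-proof random mechanisms. Let $\kappa$ be the largest size of a coalition whose largest weight is at most twice its smallest, and write $H_r=1+\frac12+\dots+\frac1r$.

\begin{thm}\label{thm:approx}
There is an absolute constant $C_0$ such that the following hold.
\begin{itemize}
\item[(i)] If the weights are equal, RSD has factor $H_{n-1}$, and
\[
\ln n-4\ln\ln n-C_0\;\le\;\beta^*(w)\;\le\;H_{n-1}.
\]
\item[(ii)] For every $w$, we have $\beta^*(w)\le4H_\kappa$. If $\kappa\ge3$, we also have
\[
\beta^*(w)\ge\tfrac12\ln\kappa-2\ln\ln\kappa-C_0.
\]
\end{itemize}
\end{thm}

The lower bounds assume nothing about efficiency or symmetry. With equal weights, RSD is therefore asymptotically the most popular strategy-proof mechanism. We do not determine the second-order term in (i) or the leading constant in (ii).

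\section*{Appendix}

Up to the proof of Corollary \ref{cor:equal}, ``popular'' and ``ordered'' mean $(w,\alpha)$-popular and $\alpha$-ordered.

\begin{proof}[Proof of Lemma \ref{lem:paths}]
(i) A Pareto improvement has gainers and no losers. Given an envy path, one can give each $j_t$ the object of $j_{t-1}$ and leave $j_0$ unmatched. Then $j_1,\dots,j_r$ gain and only $j_0$ can lose. So both conditions are necessary.

Conversely, let $\mu$ satisfy them and let $\nu$ be any matching. For each gainer $i$, efficiency implies that $\nu_i$ is an object that is full at $\mu$. At least as many agents leave such an object as enter it. Hence there is an injection $f$ from the gainers into $N$ with $\mu_{f(i)}=\nu_i\ne\nu_{f(i)}$. Agent $i$ envies $f(i)$, who is a gainer or a loser. A cycle of $f$ would be a Pareto-improving trade. So iterating $f$ partitions the gainers among disjoint envy paths, each of which has a loser as its $j_0$. Summing \eqref{eq:path} over these paths gives $w(G(\nu,\mu))\le\alpha w(G(\mu,\nu))$.

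(ii) Suppose that the set $S$ of agents on a path is not ordered. Take $i\in S$ such that $Z=\{j\in S:j\ge i\}$ satisfies $w(Z)-w_i>\alpha w_i$. Let $z$ be the first member of $Z$ along the path. The agents after $z$ have total weight at least
\[
w(Z)-w_z\ge w(Z)-w_i>\alpha w_i\ge\alpha w_z.
\]
So the part of the path that starts at $z$ violates \eqref{eq:path}.
\end{proof}

Say that $i$ \textbf{dominates} $j$ if $w_i>\alpha w_j$. By \eqref{eq:path}, at a popular matching nobody envies an agent whom she dominates. By the definition of $k$, each agent $i\le k-2$ dominates all later agents.

\begin{lem}\label{lem:obstruction}
Suppose that $w$ is not $\alpha$-admissible, and let all capacities be one. There are a coalition $B$, a set $X$ of $|B|-1$ objects, and profiles $P,P'$ that agree outside $B$, such that:
\begin{itemize}
\item[(a)] under $P$, each member of $B$ lists exactly the objects of $X$, and nobody else lists any of them;
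\item[(b)] for each $j\in B$, the profile $(P'_j,P_{-j})$ has a popular matching, and all its popular matchings give $j$ an object of $X$;
\item[(c)] either every $P'_j$ with $j\in B$ lists only objects of $X$, or every such $P'_j$ is the list $P_j$ followed by further objects.
\end{itemize}
\end{lem}

\begin{proof}
Inadmissibility implies $k\le n$, and hence $\alpha\ge1$. So every coalition of at most two agents is ordered. It also implies that some inclusion-minimal non-ordered coalition has a member in $\{k,\dots,n\}$. Among these coalitions, choose $S$ so that $m=\max S$ is as small as possible. This choice has the following consequence.
\begin{itemize}
\item[$(*)$] If $Z\subseteq\{1,\dots,m-1\}$ and $Z\cap\{1,\dots,k-1\}$ is ordered, then $Z$ is ordered.
\end{itemize}
Let $v$ be the largest index in $\{k,\dots,m\}$ with $w_{v-1}\le\alpha w_v$, and let $u=v-1$. Neither of $u,v$ dominates the other. Each agent in $\{v+1,\dots,m\}$ is dominated by all earlier agents.

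\medskip
\textbf{Case 1: $v=m$ and $u\in S$.} Let $B=S$, $r=|S|-1\ge2$, and $X=\{x_1,\dots,x_r\}$. For $j\in B$, let $P_j$ be the list $x_1,\dots,x_r$, and let $P'_j$ list only $x_r$. Only (b) needs proof.

Fix $j\in B$ and consider $(P'_j,P_{-j})$. Run the SD that serves $j$ first and the others in increasing order. Agent $j$ gets $x_r$, and the last member $\ell$ of $S\setminus\{j\}$ is unmatched. Every envy path other than $(j,\ell)$ is an increasing sequence in the ordered coalition $S\setminus\{j\}$. Also $w_\ell\le\alpha w_j$, because either $\ell>j$ or $(j,\ell)=(v,u)$. So this matching is popular by Lemma \ref{lem:paths}(i).

If an efficient matching does not give $x_r$ to $j$, then another member of $S$ holds $x_r$. She prefers all other objects of $X$, so these are assigned as well. Then all of $S$ lies on an envy path ending with $j$, and the matching is not popular by Lemma \ref{lem:paths}(ii).

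\medskip
\textbf{Case 2: all other situations.} We first find disjoint coalitions $T,B,U$, of which $T$ and $U$ may be empty, such that:
\begin{itemize}
\item[(1)] $T$ and $B$ are ordered, and the last two members of $B$ are $u$ and $v$;
\item[(2)] $T\subseteq\{1,\dots,k-2\}$ precedes $B$, and $U\subseteq\{v+1,\dots,m\}$;
\item[(3)] for every $j\in B$, at least one of $B\cup U$ and $T\cup\{j\}\cup U$ is not ordered.
\end{itemize}
Let $U=S\cap\{v+1,\dots,m\}$.

Suppose first that $v=k$ and $u\notin S$. Take $T=S\cap\{1,\dots,k-2\}$ and $B=\{u,v\}$. Properties (1) and (2) hold, since $T$ is a proper subset of $S$. Now $S\subseteq T\cup\{v\}\cup U$, and some $i\in S$ violates the inequality that defines an ordered coalition. If $i\in T$, then $T\cup\{j\}\cup U$ is not ordered for either $j\in B$, because $w_j\ge w_v$. Otherwise $B\cup U$ is not ordered. This gives (3).

Suppose next that $v>k$ or $u\in S$. We claim that $v<m$. Otherwise, since we are not in Case 1, we have $u\notin S$ and hence $u=m-1\ge k$. Replacing $m$ by $m-1$ in $S$ gives a non-ordered coalition whose members below $k$ lie in the ordered coalition $S\setminus\{m\}$. This contradicts $(*)$. Now take $T=\emptyset$ and $B=(S\cap\{1,\dots,v\})\cup\{u,v\}$. The members of $B$ below $k$ lie in $S\setminus\{m\}$, so $B$ is ordered by $(*)$. Since $B\cup U\supseteq S$, properties (1)--(3) hold.

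We now define the profiles. Write $U=\{\ell_1<\dots<\ell_s\}$. Take disjoint sets of objects
\[
X=\{x_1,\dots,x_{|B|-1}\},\qquad Y=\{y_1,\dots,y_{|T|}\},\qquad\{z_1,\dots,z_s\}.
\]
Under $P$, members of $B$ list $X$ and members of $T$ list $Y$, in order of index. Agent $\ell_t$ lists $z_t,z_{t+1}$ for $t<s$, and $\ell_s$ lists $z_s$. For $j\in B$, the list $P'_j$ consists of $X$, then $Y$, and then $z_1$ if $s\ge1$. Again only (b) needs proof.

Fix $j\in B$ and consider $(P'_j,P_{-j})$. Run the SD with order $1,\dots,n$, except that $u$ and $v$ are exchanged if $j=v$. Then $j$ is not the last member of $B$ to be served, so she gets an object of $X$. Each $\ell_t$ gets $z_t$. Every nontrivial envy path lies inside $T$ or inside $B$ and follows the order of service. Such paths satisfy \eqref{eq:path}, because $T$ and $B$ are ordered and $w_u\le\alpha w_v$. So this matching is popular.

Finally, suppose that a popular matching gives $j$ no object of $X$. By efficiency, the other members of $B$ hold all of $X$. Agent $j$ holds no object of $Y$, since otherwise some member of $T$ would be unmatched and would envy $j$, whom she dominates. Hence $T$ holds all of $Y$. If $s\ge1$, then $j$ holds $z_1$, since otherwise she would envy $\ell_1$, whom she dominates. By the same argument, $\ell_t$ holds $z_{t+1}$ for each $t<s$, and $\ell_s$ is unmatched.

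Thus $(j,\ell_1,\dots,\ell_s)$ is an envy path. It can be preceded by the holders of $X$ or by the holders of $Y$, in the order of their objects. So each of $B\cup U$ and $T\cup\{j\}\cup U$ forms an envy path. By (3), this contradicts Lemma \ref{lem:paths}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{(i) implies (ii).} Admissibility does not depend on how tied agents are numbered, so it suffices to consider the order $1,\dots,n$. Let $\sigma$ be the SD outcome at a problem that has a popular matching $\mu$. We first show that
\begin{equation}\label{eq:agree}
\sigma_i=\mu_i\ \text{ for } i\le k-2,\qquad\text{and}\qquad\sigma_{k-1}\mathrel{R_{k-1}}\mu_{k-1}.
\end{equation}
Suppose that the two matchings agree on $1,\dots,i-1$. Then $\mu_i$ is available at $i$'s turn, so $\sigma_i\mathrel{R_i}\mu_i$. If the preference is strict, then $\sigma_i$ is an object that is full at $\mu$ but is not filled by earlier agents. So $i$ envies a later agent at $\mu$, which is impossible for $i\le k-2$. This proves \eqref{eq:agree} by induction.

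If $\sigma$ is not popular, it has an envy path that violates \eqref{eq:path}. Indices increase along this path, so its set $S$ of agents is not ordered. By admissibility, $T=S\cap\{1,\dots,k-1\}$ is not ordered either. The members of $T$ form an initial part of the path. By \eqref{eq:agree}, this part is also an envy path at $\mu$, contradicting Lemma \ref{lem:paths}(ii).

\textbf{(ii) implies (iii), (iv), and (v).} An SD is strategy-proof, which gives (iii), and (iii) implies (iv). In the reporting game of an SD, truth-telling is an equilibrium. By induction along the order, every equilibrium gives each agent her truthful assignment: she can secure it, and nothing better remains. This gives (v).

For the remaining implications, suppose that (i) fails, and take $B,X,P,P'$ from Lemma \ref{lem:obstruction}.

\textbf{(iv) fails.} At $P$, any random mechanism gives some $j\in B$ an object of $X$ with probability less than one, since $|X|<|B|$. The set $X$ is an upper contour set of $P_j$. If the mechanism is popular, reporting $P'_j$ raises this probability to one.

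\textbf{(v) fails.} Suppose that a game form implements popularity. An equilibrium with outcome $\mu$ remains an equilibrium when preferences change so that, for each $i$, the set of options preferred to $\mu_i$ weakly shrinks.

It follows that every equilibrium outcome $\mu$, at every problem, is individually rational and non-wasteful. Otherwise some $i$ prefers to $\mu_i$ an option $a$ that is either $\emptyset$ or an object with spare capacity. Let $i$ rank $a$ first and $\mu_i$ second, and let every other agent $h$ rank $\mu_h$ first. The equilibrium persists. But moving $i$ to $a$ now gives everyone her first choice, so a popular matching exists and $\mu$ is not popular.

Under the first alternative in (c), take an equilibrium at $P$. Some $j\in B$ is unmatched, and the equilibrium persists at $(P'_j,P_{-j})$. This contradicts (b).

Under the second alternative, take an equilibrium at $P'$. Some $j\in B$ gets no object of $X$. By non-wastefulness and individual rationality, the other members of $B$ hold all of $X$. Changing their preferences from $P'$ to $P$ does not alter what they prefer to their assignments. So the equilibrium persists at $(P'_j,P_{-j})$, again contradicting (b).
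\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:simple}]
Let $\alpha=1$. The case $k=n+1$ is (a). If $k<n$, then $T=\{k-1\}$ violates admissibility, since $w_{k-1}=w_k$.

Let $k=n$. If $w$ is admissible and $T\subseteq\{1,\dots,n-2\}$ is ordered, then $T\cup\{n\}$ is ordered. So is $T\cup\{n-1\}$, which has the same weights, and hence so is $T\cup\{n-1,n\}$. This is (b). Conversely, (b) implies admissibility because subsets of ordered coalitions are ordered.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conp}]
A coalition $T$ certifies inadmissibility, so the problem is in coNP. For hardness, we use the NP-complete subset sum problem \citep{K}: given positive integers $s_1,\dots,s_p,t$ with $p\ge2$, decide whether some of the $s_i$ sum to $t$.

Let $M=1+t+\sum_is_i$. Create two agents of weight $1$ and a top agent of weight $2(M\sum_{i=1}^p3^i+t)$. For each level $i=1,\dots,p$, create two agents of weights $2\cdot3^iM$ and $2(3^iM+s_i)$. Apart from the two ones, the weights are distinct and even. So Corollary \ref{cor:simple}(b) fails exactly when there is an ordered coalition of even-weight agents whose first member weighs the same as the rest together.

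That first member cannot be at a level $i$. Indeed, each agent at level $i$ outweighs all lower levels together, and the two weights at level $i$ differ by a positive amount smaller than any of the even weights. So it must be the top agent. By uniqueness of base-three expansions and the choice of $M$, equality holds exactly when the rest consists of one agent from each level and the chosen $s_i$ sum to $t$. Any such coalition is ordered. So (b) fails if and only if the subset sum instance has a solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equal}]
In both cases, $\{1,\dots,k-1\}$ is ordered. For equal weights this is because $k=2$. If $\alpha\ge(1+\sqrt5)/2$, it is because
\[
\sum_{i<j\le k-1}w_j\le w_i\sum_{t\ge1}\alpha^{-t}=\frac{w_i}{\alpha-1}\le\alpha w_i.
\]
Hence $w$ is admissible if and only if $N$ is ordered. Now apply Theorem \ref{thm:main} and Fact \ref{fact}.
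\end{proof}

The positive results on lotteries use one more lemma. Fix a problem and a challenger $\nu$, and run an SD in any order. Gainers and losers refer to the challenge of $\nu$ to the SD outcome. Call an agent \textbf{blocked} if she has not yet been served and $\nu_i$ is an object with no remaining capacity.

\begin{lem}\label{lem:blocked}
Every gainer is blocked when her turn comes. At every stage, the number of blocked agents is at most the number of losers already served.
\end{lem}

\begin{proof}
An agent who is not blocked at her turn can choose $\nu_i$, which proves the first claim. At a given stage, let $u_a$ be the number of unserved agents $i$ with $\nu_i=a$, and let $r_a$ be the remaining capacity of $a$. The quantity $d=\sum_{a\in O}\max\{u_a-r_a,0\}$ starts at zero and is at least the number of blocked agents.

Serving an agent who takes $\nu_i$ leaves $d$ unchanged. Serving a loser raises $d$ by at most one. Serving a gainer lowers the term of $\nu_i$ by one and raises at most one other term by one. So $d$ never exceeds the number of losers served.
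\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lottery}]
\textbf{Sufficiency.} If $w_{n-1}>w_n$, then $N$ is $1$-ordered, and the SD always yields a $w$-popular matching. Otherwise, normalize $w_{n-1}=w_n=1$. The hypothesis says that
\[
w_i\ge\sum_{i<j\le n-2}w_j+\tfrac32\qquad\text{for all }i\le n-2.
\]
Fix $\nu$, and let $\lambda$ be the number of losers among $1,\dots,n-2$. It does not depend on the coin. We apply Lemma \ref{lem:blocked}.

If $\lambda=0$, only the agent served last can gain, and only if the agent before her, who has the same weight, loses. If $\lambda\ge1$, let $i$ be the first loser, so that all gainers come after $i$. If $\lambda\ge2$, the gainers weigh at most $w_i+\frac12$ and the losers weigh at least $w_i+\frac32$. If $\lambda=1$, at most one of the last two agents is blocked when the coin is tossed. With probability at least $\frac12$, the one served first is therefore not a gainer. So the expected weight of the gainers is at most $\sum_{i<j\le n-2}w_j+\frac32\le w_i$. In every case the mechanism has factor $1$.

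\medskip
\textbf{Necessity.} Take a strategy-proof random mechanism with factor $1$. Write $\Delta(\nu,\mu)=w(G(\nu,\mu))-w(G(\mu,\nu))$, and extend $\Delta$ bilinearly to lotteries. Every selected lottery $\pi$ satisfies $\Delta(\nu,\pi)\le0$ for all $\nu$. We make three observations.

First, every $\mu$ in the support of $\pi$ is efficient. Indeed, $\Delta(\pi,\pi)=0$ forces $\Delta(\mu,\pi)=0$, and a Pareto improvement $\mu'$ would have $\Delta(\mu',\pi)>\Delta(\mu,\pi)$.

Second, suppose that $i$ and $j$ list only $a$, nobody else lists $a$, and $w_i>w_j$. Then $i$ receives $a$ surely. To see this, challenge $\pi$ with an independent draw from $\pi$, modified to give $a$ to $i$ and nothing to $j$. The other agents' votes cancel in expectation, and the margin is $(w_i-w_j)\Pr[j\text{ gets }a]$.

For the third observation, define the \emph{chain} on $(j_0,\dots,j_r)$. Agent $j_0$ lists $a_1$, agent $j_t$ lists $a_t,a_{t+1}$ for $0<t<r$, and agent $j_r$ lists $a_r$. An efficient matching assigns all $r$ objects. So it is one of $M_0,\dots,M_r$, where $M_t$ leaves $j_t$ unmatched, gives $a_{s+1}$ to $j_s$ for $s<t$, and gives $a_s$ to $j_s$ for $s>t$. We claim that
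\begin{equation}\label{eq:chain}
\text{if } t<r \text{ and } w_{j_t}>w_{j_{t+1}}, \text{ then } M_t \text{ has probability zero.}
\end{equation}
Let $j_t$ list only $a_{t+1}$. By strategy-proofness, $j_{t+1}$ then gets her first choice $a_{t+1}$ with the same probability as if she listed nothing else. By the second observation, this probability is zero. So $j_t$ secures $a_{t+1}$, and strategy-proofness gives \eqref{eq:chain}.

We next show that there are no three agents $x,y,z$ with $w_x=w_y\ge w_z$. Suppose first that $w_y>w_z$. On the chain $(x,y,z)$, only $M_0$ and $M_2$ can occur, by \eqref{eq:chain}. Since $\Delta(M_0,M_2)=w_z>0$, the outcome is surely $M_0$. So $y$ gets $a_1$ surely, and she still does if she lists only $a_1$. Exchanging $x$ and $y$ shows that $x$ also gets $a_1$ surely at that same profile, which is impossible.

Suppose instead that all three weights equal $1$. Let $x$ and $y$ list $a,b$, and let $z$ list $b$. Consider the challenger that gives only $a$ to $y$ and $b$ to $z$. It has margin $1$ against the outcome in which $x$ gets $a$ and $y$ gets $b$, and margin $0$ against the other three efficient outcomes. So that outcome has probability zero, and by symmetry so does the one with $x$ and $y$ exchanged. Hence $z$ gets $b$ surely. When all three agents list $a,b$, each can thus secure $b$ by misreporting. Strategy-proofness would then require all three to receive one of two objects.

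The only possible tie is therefore $w_{n-1}=w_n$. Fix $i\le n-2$ and consider the chain on $(i,i+1,\dots,n)$. If there is no tie, \eqref{eq:chain} shows that $M_r$ occurs surely. The challenger $M_0$ then gives $w_i\ge\sum_{j>i}w_j$.

If there is a tie, first let both tied agents list only $a_r$. One of them gets it with probability at least $\frac12$. Let her be $j_{r-1}$ in the chain, and let the other be $j_r$. By strategy-proofness, she is matched in the chain with probability at least $\frac12$. By \eqref{eq:chain}, only $M_{r-1}$ and $M_r$ occur, so $M_r$ has probability at least $\frac12$. Under the challenger $M_0$, agent $j_0$ is the only loser, agents $j_1,\dots,j_{r-1}$ always gain, and $j_r$ gains when $M_r$ occurs. Hence $w_i\ge\sum_{j>i}\hat w_j$. The inequality for $i=n-1$ is automatic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
\textbf{Upper bounds.} Fix $\nu$. Under RSD, after $t$ agents have been served, the next one is uniform among the remaining $n-t$. Let $L_t$ be the number of losers served so far. By Lemma \ref{lem:blocked}, the next agent is a gainer with conditional probability at most $L_t/(n-t)$. Since $L_0=0$ and $L_t\le L_n$, the expected number of gainers is at most $H_{n-1}\E L_n$.

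For general weights, let class $s\ge0$ consist of the agents with $2^{-s-1}w_1<w_i\le2^{-s}w_1$. Each class has at most $\kappa$ members. Serve the classes in increasing order of $s$, using a uniformly random order within each class. This mechanism is strategy-proof. Let $\lambda_s$ be the expected number of losers in class $s$. By the same argument, class $s$ contains at most $H_\kappa(\lambda_0+\dots+\lambda_s)$ gainers in expectation. The expected weight of the gainers is thus at most
\[
w_1H_\kappa\sum_s2^{-s}\sum_{t\le s}\lambda_t\le4H_\kappa\sum_t2^{-t-1}w_1\lambda_t,
\]
and the last sum is at most the expected weight of the losers.

\medskip
\textbf{Lower bound for equal weights.} We may assume that $n$ is large. Take a strategy-proof random mechanism with factor $\beta$. Averaging it over all permutations of the agents preserves both properties. So we may assume that an agent's lottery depends only on her own report and the multiset of the other reports.

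\emph{Step 1: the profiles.} Let $\delta=1/\ln n$ and $r=\lceil\delta^{-4}\rceil$, and define
\[
A_0=r,\qquad K_\ell=\lfloor\delta A_{\ell-1}\rfloor,\qquad A_\ell=A_{\ell-1}+K_\ell.
\]
Let $D$ be the largest index with $A_D\le n$. Then $K_\ell\ge\delta A_{\ell-1}/2\ge\delta^{-3}/2$, so $D=O(\delta^{-2})$. Also $A_D>n/(1+\delta)$.

Take disjoint sets $O_1,\dots,O_D$ of unit-capacity objects with $|O_\ell|=K_\ell$. Let $X_\ell=O_1\cup\dots\cup O_\ell$, so that $|X_\ell|=A_\ell-r$. The \emph{common list} consists of $O_1$, then $O_2$, and so on, in a fixed order. For $C\subseteq X_D$, define a profile as follows. Each $a\in X_D\setminus C$ has one \emph{owner}, who reports the common list with $a$ moved to the top. Another $r+|C|$ \emph{common agents} report the common list. The remaining agents have empty lists.

Let $p_\ell(C)$ be the probability that a given common agent receives no object of $X_\ell$. If $a\in X_\ell\setminus C$, then $X_\ell$ is an upper contour set both of the owner's list and of the common list. By strategy-proofness, the owner of $a$ therefore receives no object of $X_\ell$ with probability $p_\ell(C\cup\{a\})$.

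For an integer vector $c$ with $0\le c_h\le K_h$ for all $h$, let $p_\ell(c)$ be the average of $p_\ell(C)$ over the sets $C$ with $|C\cap O_h|=c_h$ for all $h$. Set $p_\ell(c)=0$ for other vectors. Let $e_h$ be the $h$th unit vector. Adding a uniformly chosen object of $O_h\setminus C$ to a uniformly chosen set $C$ with counts $c$ gives a uniformly chosen set with counts $c+e_h$. Define
\[
g_\ell(c)=(K_\ell-c_\ell)\,p_\ell(c+e_\ell).
\]

\emph{Step 2: popularity.} Challenge the lottery with the matching that gives each owner her object and leaves all other agents unmatched. Only common agents can lose. An owner of an object in $O_\ell$ gains whenever she receives no object of $X_\ell$. Averaging over the sets $C$ with counts $c$ gives
\begin{equation}\label{eq:pop}
\sum_{\ell=1}^Dg_\ell(c)\le\beta\Big(r+\sum_{h=1}^Dc_h\Big).
\end{equation}

\emph{Step 3: feasibility.} Consider the owners of the objects in $X_\ell\setminus C$, together with $r+|C\cap X_\ell|$ of the common agents. There are $A_\ell$ of them, so at least $r$ receive no object of $X_\ell$. Averaging gives
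\[
\sum_{h\le\ell}(K_h-c_h)\,p_\ell(c+e_h)+\Big(r+\sum_{h\le\ell}c_h\Big)p_\ell(c)\ge r.
\]
When $c_\ell<K_\ell$, apply this at $c+e_\ell$ and multiply by $K_\ell-c_\ell$. We obtain
\begin{equation}\label{eq:feas}
\sum_{h\le\ell}(K_h-c_h)\,g_\ell(c+e_h)+\Big(r+1+\sum_{h\le\ell}c_h\Big)g_\ell(c)\ge r(K_\ell-c_\ell).
\end{equation}
For $c_\ell=K_\ell$, this inequality holds trivially.

\emph{Step 4: averaging over $c$.} Let $\theta=1-\delta$. Draw the $c_h$ independently, with $\Pr[c_h=s]$ proportional to $\theta^s$ on $\{0,\dots,K_h\}$. Then $\E c_h\le1/\delta$. The term with $c_h=K_h$ vanishes in the first expectation below, so shifting $c_h$ by one gives
\[
\E\big[(K_h-c_h)\,g_\ell(c+e_h)\big]\le\theta^{-1}\,\E\big[(K_h-c_h+1)\,g_\ell(c)\big].
\]
Taking expectations in \eqref{eq:feas} therefore yields
\[
\theta^{-1}(A_\ell+\ell+1)\,\E g_\ell(c)\ge r(K_\ell-1/\delta).
\]
Together with the expectation of \eqref{eq:pop}, this gives
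\[
\beta\,(r+D/\delta)\ge\theta r\sum_{\ell=1}^D\frac{K_\ell-1/\delta}{A_\ell+\ell+1}.
\]
Uniformly in $\ell$, we have $D/\delta=O(\delta r)$, $1/\delta=O(\delta K_\ell)$, and $A_\ell+\ell+1\le(1+O(\delta))A_{\ell-1}$. Since $K_\ell/A_{\ell-1}\ge\ln(A_\ell/A_{\ell-1})$, it follows that
\[
\beta\ge(1-O(\delta))\sum_{\ell=1}^D\frac{K_\ell}{A_{\ell-1}}\ge(1-O(\delta))\ln\frac{A_D}{r}=\ln n-4\ln\ln n-O(1).
\]

\textbf{Lower bound for general weights.} Take a strategy-proof random mechanism with factor $\beta$, and a coalition of $\kappa$ agents whose weights are within a factor of two. Give all other agents empty lists and ignore their assignments. This defines a strategy-proof mechanism for the coalition. The other agents never lose under a challenger that leaves them unmatched. So the new mechanism has factor $2\beta$ with respect to equal weights, and the previous bound applies with $\kappa$ in place of $n$.
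\end{proof}

\end{document}
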